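\documentclass[10pt,oneside]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\var}{\varepsilon}
\newcommand{\Bes}[1]{\dot{\mathbb B}^{#1}_{2,1}}
\newcommand{\nb}[1]{\|#1\|_{\mathbb B}}
\newcommand{\nl}[1]{\|#1\|_{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sumj}{\sum_{j\in\Z}2^{j\frac d2}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Compressible Euler equations with time-dependent damping: global
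well-posedness and relaxation limit from a single Lyapunov functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crin-Barat, Pan, Shou and Zhu on the
compressible Euler system in $\R^d$ ($d\geq1$) with friction coefficient
$\mu(1+t)^{-\lambda}$, $\lambda\leq1$: small data in critical Besov spaces
generate global solutions, with bounds that are uniform in the relaxation
parameter $\var$. The proof uses one explicit Lyapunov functional, given by
the same formula at all frequencies, at all times and for both signs of
$\lambda$. When $\lambda=1$, the condition $\theta_\var:=1-2\var^2/\mu>0$ is
read off from its derivative, and the admissible size of the data improves
from $\theta_\var^4$ to $\theta_\var$. The strong relaxation limit follows
from these bounds.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the model and aims of the paper}

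A barotropic gas subject to a friction force whose strength varies in time is
described, in the diffusive scaling, by
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\rho^\var+\dive(\rho^\var u^\var)=0,\\
&\var^2\partial_t(\rho^\var u^\var)
 +\var^2\dive(\rho^\var u^\var\otimes u^\var)
 +\nabla P(\rho^\var)+\frac{\rho^\var u^\var}{b(t)}=0,\\
&(\rho^\var,u^\var)|_{t=0}=(\rho_0^\var,u_0^\var),
\end{aligned}
\right.
\qquad b(t):=\frac{(1+t)^\lambda}{\mu}.
\end{equation}
Here $x\in\R^d$, $\rho^\var$ is the density, $u^\var$ is the velocity,
$0<\var\leq1$, $\lambda\leq1$ and $\mu>0$. The pressure $P$ is smooth on
$(0,\infty)$, with $P'>0$. One speaks of the overdamped case if $\lambda<0$,
of the underdamped case if $\lambda>0$, and of the critical case if
$\lambda=1$. Setting $\var=0$ gives a porous medium equation together with
Darcy's law:
\begin{equation}\label{pm}
\partial_t\rho^*-b(t)\Delta P(\rho^*)=0,\qquad
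\rho^*|_{t=0}=\rho_0^*,\qquad
\rho^*u^*=-b(t)\nabla P(\rho^*).
\end{equation}

Crin-Barat, Pan, Shou and Zhu \cite[Theorem 3.1]{CPSZ} proved that
\eqref{euler} is globally well-posed near a constant state $(\bar\rho,0)$ in
$\Bes{d/2}\cap\Bes{d/2+1}$, uniformly in $\var$, provided that $\mu>2\var^2$
when $\lambda=1$. They deduced strong convergence to \eqref{pm} with a rate.
Our aim is to give a simpler proof of their well-posedness theorem, including
all of its estimates. We use only textbook facts, which are stated in the
Appendix: product, composition and commutator estimates, and local existence
for smooth data.

\subsection{Literature review}

\subsubsection{Link with the damped wave equation}

The linearized density solves a wave equation with time-dependent damping, for
which we refer to Wirth \cite{W1,W2}. For $\var=\lambda=1$ the value $\mu=2$
is special, since multiplication by $1+t$ then turns solutions into free
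waves. This is the classical Liouville transformation; see for instance
D'Abbicco, Lucente and Reissig \cite{DLR}. The coefficients of our functional
come from this observation.

\subsubsection{The case $\var=1$}

In one dimension, Pan \cite{P1,P2} proved global existence for small data when
$0\le\lambda<1$, or $\lambda=1$ and $\mu>2$, by time-weighted energy estimates
on the wave formulation. He also showed that blow-up can occur when
$\lambda=1$ and $\mu\leq2$. Sugiyama \cite{S1,S2} treated small $C^1_b$ data.
The zero-order correction that he adds to the derivatives of the Riemann
invariants in \cite{S2} is a pointwise, one-dimensional counterpart of the one
used below. For $d=2,3$, Hou and Yin \cite{HY} reached $\mu>3-d$ in the
critical case for smooth, compactly supported, irrotational perturbations.

\subsubsection{Critical regularity and the case $\var>0$}

For constant damping, the dissipation of the density is recovered by adding a
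cross term to the energy, an idea of Shizuta and Kawashima \cite{SK} that
Beauchard and Zuazua \cite{BZ} developed into explicit Lyapunov functionals.
Dyadic functionals that combine a block, its gradient and a cross term are
familiar from Danchin's work on viscous compressible flows; see \cite{D} and
\cite[Chapter 10]{BCD}. Crin-Barat and Danchin \cite{CD1,CD2} introduced the
present functional setting and the damped mode for $\lambda=0$, and obtained
the strong relaxation limit. We use all of these ideas.

For $\lambda\neq0$, the boundary between low and high frequencies moves with
time. In the underdamped case, the proof in \cite{CPSZ} follows each dyadic
block through up to three time intervals. On the first, the system is treated
as a heat equation coupled with a damped equation. On the second, a Lyapunov
functional with a small cross term is used. On the third, whose starting time
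is tuned to $\mu-2\var^2$ when $\lambda=1$, another functional is used. The
three estimates are then joined in Chemin--Lerner spaces adapted to the moving
boundary, and the order of the argument is reversed when $\lambda<0$.
Crin-Barat, Shou and Zhu \cite{CSZ} have since treated general partially
dissipative systems and general coefficients $b$. They also estimate the two
sides of a moving boundary separately, and their result requires $\mu$ to be
large when $\lambda=1$.

Here the three estimates are replaced by one differential inequality
(Lemma~\ref{lem:lyap}). There are no transition times to match, no small
coupling parameters to choose and no time-dependent function spaces in the a
priori estimate. The damped mode is bounded afterwards by a direct integration
(Lemma~\ref{lem:damped}), with no linear term to absorb. From \cite{CPSZ} we
keep the choice of unknowns, the use of the monotonicity of $b$ in that
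integration, and the argument of Section~\ref{sec:error} for the relaxation
error.

\subsection{Outline of the paper}

Section~\ref{sec:linear} presents the linear identity behind the proof and
fixes the notation. The results are stated in Section~\ref{sec:main}.
Section~\ref{sec:global} contains the whole proof of global well-posedness,
and Section~\ref{sec:relax} derives the relaxation limit. The classical tools
are listed in the Appendix.

\section{Linear analysis and functional framework}\label{sec:linear}

\subsection{Reformulation and a linear identity}

Let $c:=\sqrt{P'(\bar\rho)}$ and $h(\rho):=\int_{\bar\rho}^\rho P'(r)\,dr/r$.
We drop the superscript $\var$ and set
\begin{equation}\label{scaling}
s:=\frac{ct}{\var},\qquad n:=\frac{h(\rho)}{c^2},\qquad
v:=\frac{\var u}{c},\qquad \beta(s):=c\,\var\, b(t).
\end{equation}
For $\rho$ near $\bar\rho$ we can write $\rho=\bar\rho+\Gamma(n)$ and
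$P'(\rho)=c^2(1+G(n))$, with $\Gamma(0)=G(0)=0$. We modify $\Gamma$ and $G$
outside a neighborhood of $0$ so that they belong to $C_c^\infty(\R)$ and
$|G|\leq\frac12$. Near equilibrium, \eqref{euler} is equivalent to the
following system for $U:=(n,v)$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_sn+v\cdot\nabla n+(1+G(n))\dive v=0,\\
&\partial_sv+v\cdot\nabla v+\nabla n+\beta^{-1}v=0.
\end{aligned}
\right.
\end{equation}
The parameter $\var$ now enters only through the monotone function $\beta$.
Since $\beta'(s)=\var^2b'(t)$,
\begin{equation}\label{K}
\vartheta(s):=1-2\beta'(s)\qquad\text{satisfies}\qquad
|\vartheta|\leq K:=1+2|\lambda|/\mu .
\end{equation}

Write $\nl{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of
$L^2(\R^d)$. For the linearization of \eqref{sys}, one has
\begin{equation}\label{identity}
\begin{aligned}
&\frac{d}{ds}\Big(\beta^2\nl{\nabla U}^2+\beta\ip{v}{\nabla n}
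 +\frac14\nl n^2\Big)\\
&\qquad=-\vartheta\Big(\beta\nl{\nabla U}^2+\frac12\ip{v}{\nabla n}\Big)
 -\beta\big(\nl{\nabla v}^2-\nl{\dive v}^2\big).
\end{aligned}
\end{equation}
The computation is carried out, with the nonlinear terms, in
Lemma~\ref{lem:lyap}. For irrotational $v$, the differentiated quantity equals
$\nl{\beta\nabla n}^2+\nl{\beta\partial_sn+\frac12n}^2$. When
$\beta'\equiv\frac12$, this is the conserved energy of the free wave
$\beta n$, which explains the factor $\vartheta$. The term
$\ip{v}{\nabla n}$ on the right has no sign, but it carries this same factor.
It is therefore absorbed, at every frequency, once the basic energy
$K\nl U^2$ is added.

\subsection{Functional framework}

Let $\phi_j:=\dot\Delta_j\phi$, $j\in\Z$, be the homogeneous dyadic blocks of
\cite[Chapter 2]{BCD}. The Besov and Chemin--Lerner norms are
\[
\|\phi\|_{\Bes{\sigma}}:=\sum_{j\in\Z}2^{j\sigma}\nl{\phi_j},\qquad
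\|\phi\|_{\widetilde L^\infty_t(\Bes{\sigma})}
:=\sum_{j\in\Z}2^{j\sigma}\sup_{[0,t]}\nl{\phi_j},
\]
and we abbreviate $\B:=\Bes{d/2}$. The following semi-norms are needed only to
state the theorem in the form given in \cite{CPSZ}. Fix any $k_0\in\Z$, let
$J_\tau:=\lfloor-\log_2(\var b(\tau))\rfloor-k_0$, and put
\[
\|\phi\|^\ell_{L^1_t(\Bes{\sigma})}
:=\int_0^t\sum_{j\leq J_\tau}2^{j\sigma}\nl{\phi_j(\tau)}\,d\tau,\qquad
\|\phi\|^h_{L^1_t(\Bes{\sigma})}
:=\int_0^t\sum_{j>J_\tau}2^{j\sigma}\nl{\phi_j(\tau)}\,d\tau .
\]

All constants, including those implied by $\lesssim$ and $\sim$, depend only
on $d,P,\bar\rho,\lambda,\mu$ and $k_0$. When we divide a differential
inequality for a function $L\geq0$ by $\sqrt L$, we mean that we divide by
$\sqrt{L+\eta}$, integrate, and let $\eta\downarrow0$.

\section{Main results}\label{sec:main}

Throughout, $d\geq1$, $\bar\rho>0$, $\lambda\leq1$, $\mu>0$ and
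$\var\in(0,1]$, with $\mu>2\var^2$ if $\lambda=1$. We set
\[
\theta=\theta_\var:=
\begin{cases}
1,&\lambda<1,\\
1-2\var^2/\mu,&\lambda=1,
\end{cases}
\qquad\qquad
W^\var:=\nabla P(\rho^\var)+\frac{\mu}{(1+t)^\lambda}\rho^\var u^\var .
\]

\begin{theorem}\label{thm:main}
There are constants $\delta_0,C>0$, independent of $\var$, with the following
property. If $(\rho_0^\var-\bar\rho,u_0^\var)\in\Bes{\frac d2}\cap
\Bes{\frac d2+1}$ and
\begin{equation}\label{small}
\cX_0:=\|(\rho_0^\var-\bar\rho,\var u_0^\var)\|_{\Bes{\frac d2}}
+\var\|(\rho_0^\var-\bar\rho,\var u_0^\var)\|_{\Bes{\frac d2+1}}
\leq\delta_0\theta_\var,
\end{equation}
then \eqref{euler} has a unique global classical solution with
$(\rho^\var-\bar\rho,u^\var)\in
\cC(\R^+;\Bes{\frac d2}\cap\Bes{\frac d2+1})$. For all $t>0$,
\begin{equation}\label{mainest}
\begin{aligned}
&\|(\rho^\var-\bar\rho,\var u^\var)\|_{\widetilde L^\infty_t(\Bes{\frac d2})}
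+\var\|(1+\tau)^\lambda(\rho^\var-\bar\rho,\var u^\var)
 \|_{\widetilde L^\infty_t(\Bes{\frac d2+1})}\\
&\quad+\theta_\var\|(1+\tau)^\lambda(\rho^\var-\bar\rho)
 \|^\ell_{L^1_t(\Bes{\frac d2+2})}
+\frac{\theta_\var}{\var}\|\rho^\var-\bar\rho\|^h_{L^1_t(\Bes{\frac d2+1})}\\
&\quad+\theta_\var\|u^\var\|_{L^1_t(\Bes{\frac d2+1})}
+\frac{\theta_\var}{\var}\|W^\var\|_{L^1_t(\Bes{\frac d2})}
\leq C\cX_0 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
For $\lambda<1$, this is exactly \cite[Theorem 3.1]{CPSZ}. For $\lambda=1$,
that theorem assumes $\cX_0\leq\delta_0\theta_\var^4$ and bounds the left-hand
side of \eqref{mainest}, without the factor $\theta_\var$ in the third term,
by $C\theta_\var^{-3/2}\cX_0$. Theorem~\ref{thm:main} bounds the same quantity
by $C\theta_\var^{-1}\cX_0$ under the assumption \eqref{small}. Since
$\theta_\var\leq1$, it contains the result of \cite{CPSZ}.
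\end{remark}

For completeness, we also prove the two accompanying results
\cite[Theorems 3.2 and 3.3]{CPSZ}. The first concerns the limit equation.

\begin{theorem}\label{thm:pm}
There is $\delta_0^*>0$ such that, if $\rho_0^*-\bar\rho\in\B$ and
$\nb{\rho_0^*-\bar\rho}\leq\delta_0^*$, then \eqref{pm} has a unique global
solution such that $\rho^*-\bar\rho\in\cC(\R^+;\B)$ and, for all $t>0$,
\[
\|\rho^*-\bar\rho\|_{\widetilde L^\infty_t(\Bes{\frac d2})}
+\|(1+\tau)^\lambda(\rho^*-\bar\rho)\|_{L^1_t(\Bes{\frac d2+2})}
+\|u^*\|_{L^1_t(\Bes{\frac d2+1})}\leq C\nb{\rho_0^*-\bar\rho}.
\]
\end{theorem}

The second is the error estimate, which allows ill-prepared data.

\begin{theorem}\label{thm:relax}
Let $\omega(t):=\min\{1,(1+t)^{-\lambda}\}$. If $\delta_0$ and $\delta_0^*$
are chosen small enough, the solutions given by Theorems~\ref{thm:main} and
\ref{thm:pm} satisfy, for all $t>0$,
\begin{align*}
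&\|\omega(\rho^\var-\rho^*)\|_{\widetilde L^\infty_t(\Bes{\frac d2-1})}
+\|(1+\tau)^\lambda\omega(\rho^\var-\rho^*)\|_{L^1_t(\Bes{\frac d2+1})}
+\|\omega(u^\var-u^*)\|_{L^1_t(\Bes{\frac d2})}\\
&\qquad\leq C\|\rho_0^\var-\rho_0^*\|_{\Bes{\frac d2-1}}+C\var .
\end{align*}
\end{theorem}

\section{Uniform global existence}\label{sec:global}

We work with \eqref{sys}. Define the damped mode, the energy and the
dissipation by
\[
w:=\nabla n+\beta^{-1}v,\qquad
E:=\nb U+\beta\nb{\nabla U},\qquad
D:=\nb{\nabla v}+\nb w .
\]
For a single block we use
\[
E_j:=\nl{U_j}+\beta\nl{\nabla U_j},\qquad
D_j:=\min\{1,\beta2^j\}\nl{\nabla U_j}.
\]
By Bernstein's inequality, $E_j\sim\max\{1,\beta2^j\}\nl{U_j}$, and so
\begin{equation}\label{EjDj}
E_jD_j\sim\beta\nl{\nabla U_j}^2 .
\end{equation}
The quantity to be controlled is
\[
\cX(S):=\sumj\sup_{[0,S]}E_j+\theta\int_0^SD\,ds .
\]
Note that $\cX(0)=E(0)$ and that $E\leq\cX(S)$ on $[0,S]$.

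\subsection{A priori estimates}

Fix an integer $k>\frac d2+2$.

\begin{prop}\label{prop:apriori}
There is $C_0\geq1$ such that every solution $U\in\cC([0,S];H^k)$ of
\eqref{sys} with $\cX(S)\leq1$ satisfies
\begin{equation}\label{apriori}
\cX(S)\leq C_0\big(E(0)+\theta^{-1}\cX(S)^2\big).
\end{equation}
\end{prop}

In this subsection, $U$ is such a solution unless otherwise stated. We also
write \eqref{sys} as
\begin{equation}\label{fg}
\partial_sn+\dive v=f:=-v\cdot\nabla n-G(n)\dive v,\qquad
\partial_sv+w=g:=-v\cdot\nabla v .
\end{equation}
At each time, we have
\begin{equation}\label{quad}
\sumj D_j\lesssim D,\qquad\qquad
\beta\nb{\nabla U}^2+\nb v\nb{\nabla U}+\nb{(f,g)}\lesssim ED .
\end{equation}
Indeed, $\nabla n=w-\beta^{-1}v$ gives
$D_j\lesssim\nl{w_j}+\nl{\nabla v_j}$, whence the first inequality. Together
with \eqref{EjDj} and the Cauchy--Schwarz inequality in $j$, it yields
$\beta\nb{\nabla U}^2\lesssim ED$. The bound on $\nb v\nb{\nabla U}$ follows,
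because $\nb v\leq\beta\nb w+\beta\nb{\nabla n}$. Finally,
$\nb{(f,g)}\lesssim\nb v\nb{\nabla U}+\nb n\nb{\nabla v}$ by
Lemma~\ref{lem:tools}.

\subsubsection{The basic energy estimate}

Let $m:=(1+G(n))^{-1}\in[\frac23,2]$. For a pair $V=(a,y)$ with values in
$\R\times\R^d$, set
\[
e(V):=\int_{\R^d}\big(m\,a^2+|y|^2\big)\,dx,\qquad
e(\nabla V):=\sum_{i=1}^de(\partial_iV).
\]
The next lemma is the usual symmetric hyperbolic estimate. It will be applied
to $U$, to $\partial_iU$ and to the difference of two solutions.

\begin{lemma}\label{lem:energy}
Let $U$ be any solution of \eqref{sys} with $U,\nabla U\in\cC([0,S];\B)$ and
$\nb n\leq1$. Let $V=(a,y)$ and $F=(F^1,F^2)$ satisfy
$V,\nabla V,F\in\cC([0,S];\B)$ and
\begin{equation}\label{lin}
\partial_sa+v\cdot\nabla a+(1+G(n))\dive y=F^1,\qquad
\partial_sy+v\cdot\nabla y+\nabla a+\beta^{-1}y=F^2 .
\end{equation}
Then $\frac{d}{ds}e(V_j)+2\beta^{-1}\nl{y_j}^2\leq r_j\nl{V_j}$, where
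$r_j\geq0$ and
\[
\sumj r_j\lesssim\nb F+\nb{\nabla v}\nb V
+\min\big\{\nb n\nb{\nabla y},\ \nb{\nabla n}\nb y\big\}.
\]
\end{lemma}

\begin{proof}
The block $V_j$ solves \eqref{lin} with the right-hand sides
\[
T_j^1:=F_j^1+[v,\dot\Delta_j]\cdot\nabla a+[G(n),\dot\Delta_j]\dive y,\qquad
T_j^2:=F_j^2+[v,\dot\Delta_j]\cdot\nabla y .
\]
Test the two equations against $2ma_j$ and $2y_j$. The terms
$\ip{\dive y_j}{a_j}$ and $\ip{\nabla a_j}{y_j}$ cancel. The first equation of
\eqref{sys} gives $\partial_sm+\dive(mv)=m(1+G'(n))\dive v$, and hence
\[
\frac{d}{ds}e(V_j)+\frac2\beta\nl{y_j}^2
=\int_{\R^d}\big(m(1+G'(n))a_j^2+|y_j|^2\big)\dive v\,dx
+2\ip{mT^1_j}{a_j}+2\ip{T^2_j}{y_j}.
\]
We take $r_j:=C(\|\nabla v\|_{L^\infty}\nl{V_j}+\nl{T_j})$. By
\eqref{commutator}, the commutators with $v$ contribute at most
$C\nb{\nabla v}\nb V$ to the sum, and the commutator with $G(n)$ at most
$C\nb{\nabla n}\nb y$. Estimating the two terms of the latter commutator
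separately, by \eqref{product}, gives the alternative bound
$C\nb n\nb{\nabla y}$.
\end{proof}

\subsubsection{One Lyapunov functional for all frequencies}

\begin{lemma}\label{lem:lyap}
There are functions $R_j\geq0$ with $\sumj R_j\lesssim ED$ such that
\begin{equation}\label{block}
\sup_{[0,S]}E_j+\theta\int_0^SD_j\,ds\lesssim E_j(0)+\int_0^SR_j\,ds
\qquad\text{for all }j\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
With $K$ as in \eqref{K}, define
\begin{equation}\label{L}
\cL_j:=K\,e(U_j)+\beta^2e(\nabla U_j)+\beta\ip{v_j}{\nabla n_j}
+\frac14\nl{n_j}^2 .
\end{equation}
Since $K\geq1$, $m\geq\frac23$ and
$\beta|\ip{v_j}{\nabla n_j}|\leq\frac12\nl{v_j}^2
+\frac12\beta^2\nl{\nabla n_j}^2$, we have $\cL_j\sim E_j^2$. Below, $R_j$
denotes nonnegative functions with $\sumj R_j\lesssim ED$, which may change
from line to line.

Lemma~\ref{lem:energy} with $V=U$, $F=0$ and the first entry of the minimum
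gives
\begin{equation}\label{d0}
\frac{d}{ds}e(U_j)+\frac2\beta\nl{v_j}^2\leq R_jE_j .
\end{equation}
Next, $V=\partial_iU$ solves \eqref{lin} with
$F=-(\partial_iv\cdot\nabla n+\partial_i(G(n))\dive v,\
\partial_iv\cdot\nabla v)$. Using the second entry of the minimum, we get
$\beta\sumj r_j\lesssim\beta\nb{\nabla U}\nb{\nabla v}\leq ED$. Therefore
\begin{equation}\label{d1}
\frac{d}{ds}\big(\beta^2e(\nabla U_j)\big)+2\beta\nl{\nabla v_j}^2
\leq2\beta'\beta\nl{\nabla U_j}^2+R_jE_j .
\end{equation}
Here the term $2\beta'\beta\int(m-1)|\nabla n_j|^2\,dx$ has been included in
$R_jE_j$. This is allowed by \eqref{quad}, because \eqref{K} and \eqref{EjDj}
bound it by $CE\,D_jE_j$. For the last two terms of \eqref{L}, the equations
\eqref{fg} give the identity
\begin{equation}\label{d2}
\begin{aligned}
\frac{d}{ds}\Big(\beta\ip{v_j}{\nabla n_j}+\frac14\nl{n_j}^2\Big)
={}&\beta\nl{\dive v_j}^2-\beta\nl{\nabla n_j}^2
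+\Big(\beta'-1+\frac12\Big)\ip{v_j}{\nabla n_j}\\
&+\ip{g_j}{\beta\nabla n_j}+\ip{f_j}{\tfrac12n_j-\beta\dive v_j},
\end{aligned}
\end{equation}
whose second line is at most $R_jE_j$ by \eqref{quad}.

We add $K$ times \eqref{d0} to \eqref{d1} and \eqref{d2}. Since
$\nl{\dive v_j}\leq\nl{\nabla v_j}$ by Plancherel's theorem, we obtain
\[
\frac{d}{ds}\cL_j+\frac{2K}{\beta}\nl{v_j}^2
+\vartheta\Big(\beta\nl{\nabla U_j}^2+\frac12\ip{v_j}{\nabla n_j}\Big)
\leq R_jE_j .
\]
As $\frac12|\ip{v_j}{\nabla n_j}|\leq\frac\beta2\nl{\nabla n_j}^2
+\frac1{8\beta}\nl{v_j}^2$ and $|\vartheta|\leq K$, it follows that
\begin{equation}\label{lyap}
\frac{d}{ds}\cL_j+\Big(\vartheta-\frac{|\vartheta|}2\Big)
\beta\nl{\nabla U_j}^2\leq R_jE_j .
\end{equation}

The coefficient in parentheses is at least $\theta/4$ outside the set
$A:=\{s\geq0:\vartheta(s)<\theta/2\}$. This set is empty if $\lambda\leq0$,
since then $\vartheta\geq1$, and if $\lambda=1$, since then
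$\vartheta\equiv\theta$. If $0<\lambda<1$, then $b'(t)\geq\beta'(s)>\frac14$
on $A$, which forces $t\leq t_*:=(4\lambda/\mu)^{1/(1-\lambda)}$. Thus,
uniformly in $\var$,
\begin{equation}\label{A}
\int_A\frac{ds}{\beta}\leq4\int_A\frac{\beta'}{\beta}\,ds
\leq4\log\frac{b(t_*)}{b(0)}\lesssim1 .
\end{equation}
On $A$ we simply use $\beta\nl{\nabla U_j}^2\lesssim\beta^{-1}\cL_j$. In all
cases, \eqref{lyap} and \eqref{EjDj} give
\[
\frac{d}{ds}\cL_j+C^{-1}\theta D_jE_j
\leq C\mathbf 1_A\,\beta^{-1}\cL_j+R_jE_j .
\]
Dividing by $\sqrt{\cL_j}\sim E_j$ and applying Gronwall's lemma with
\eqref{A} proves \eqref{block}.
\end{proof}

\subsubsection{The damped mode}

\begin{lemma}\label{lem:damped}
For all $j\in\Z$,
\begin{equation}\label{damped}
\int_0^S\big(\nl{w_j}+\nl{\nabla v_j}\big)\,ds
\lesssim\sup_{[0,S]}E_j+\int_0^S\big(D_j+\nl{(f_j,g_j)}\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
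Let $I:=\{s\in[0,S]:\beta(s)2^j\leq1\}$. Outside $I$, Bernstein's inequality
gives $\nl{w_j}+\nl{\nabla v_j}\lesssim\nl{\nabla U_j}=D_j$. On $I$, the
relation $v=\beta w-\beta\nabla n$ gives
$\nl{\nabla v_j}\lesssim\nl{w_j}+D_j$. It remains to integrate $\nl{w_j}$ over
$I$.

Since $\beta$ is monotone, $I$ is an interval (possibly empty) and
$\int_I2^j|\beta'|\,ds\leq1$. By \eqref{fg}, the function
$z:=\beta w=v+\beta\nabla n$ solves
\[
\partial_sz+\beta^{-1}z=\beta'\nabla n-\beta\nabla\dive v+g+\beta\nabla f .
\]
Apply $\dot\Delta_j$, test against $z_j$, divide by $\nl{z_j}$ and integrate
over $I$. Since $\nl{z_j}\leq E_j$, and since $\beta2^j\leq1$ on $I$, we find
\[
\int_I\nl{w_j}\,ds\lesssim\sup_{[0,S]}E_j
+\int_I\Big(2^j|\beta'|\,\nl{n_j}+D_j+\nl{(f_j,g_j)}\Big)\,ds .
\]
The first term in the integral contributes at most $\sup_{[0,S]}E_j$.
\end{proof}

\subsubsection{The final estimate}

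Multiply \eqref{damped} by $\theta\leq1$, insert \eqref{block}, and sum over
$j$ with the weights $2^{jd/2}$. By \eqref{quad},
\[
\cX(S)\lesssim E(0)+\int_0^SED\,ds\leq E(0)+\theta^{-1}\cX(S)^2 .
\]
This proves Proposition~\ref{prop:apriori}.\qed

\subsection{Proof of global existence and uniqueness}

Let $U_0$ correspond to $(\rho_0^\var,u_0^\var)$ through \eqref{scaling}.
Since $\beta(0)=c\var/\mu$, Lemma~\ref{lem:tools} gives
$\alpha:=\nb{U_0}+\beta(0)\nb{\nabla U_0}\lesssim\cX_0$. We take $\delta_0$ so
small that \eqref{small} implies $\alpha\leq\theta/(8C_0^2)$.

\subsubsection*{Step 1: Global approximate solutions}

The data $U_0^N:=\sum_{|j|\leq N}\dot\Delta_jU_0$ belong to $H^k$ and converge
to $U_0$ in $\B$. They satisfy $E(0)\leq\alpha$, because the symbol of the
truncation takes values in $[0,1]$. Let $U^N$ be the maximal solution on
$[0,S_N)$ given by Lemma~\ref{lem:local}. Its functional $\cX$ is continuous
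on $[0,S_N)$, and $\cX(0)\leq\alpha$. Whenever $\cX(S)\leq\theta/(2C_0)$, the
inequality \eqref{apriori} improves this bound to
\begin{equation}\label{uniform}
\cX(S)\leq2C_0\alpha\leq\frac{\theta}{4C_0}.
\end{equation}
Hence \eqref{uniform} holds for all $S<S_N$. Since $\beta^{-1}$ is bounded on
bounded intervals, so is $\|U^N\|_{W^{1,\infty}}$. Therefore $S_N=\infty$.

\subsubsection*{Step 2: Stability}

Let $U$ and $\widetilde U$ be two solutions as in Lemma~\ref{lem:energy}.
Their difference $V=(a,y):=U-\widetilde U$ solves \eqref{lin} with
\[
F=-\big(y\cdot\nabla\widetilde n+(G(n)-G(\widetilde n))\dive\widetilde v,\
y\cdot\nabla\widetilde v\big),\qquad
\nb F\lesssim\nb{\nabla\widetilde U}\nb V .
\]
We apply Lemma~\ref{lem:energy} with the second entry of the minimum, divide
by $\sqrt{e(V_j)}$, and sum over $j$. Gronwall's lemma then gives
\begin{equation}\label{stab}
\sup_{[0,S]}\nb V\leq C\nb{V(0)}
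\exp\Big(C\int_0^S\nb{(\nabla U,\nabla\widetilde U)}\,ds\Big).
\end{equation}

\subsubsection*{Step 3: Convergence and uniqueness}

By \eqref{uniform} and \eqref{stab}, the sequence $(U^N)$ converges to some
$U$ in $\cC([0,S];\B)$ for every $S$. In particular, each block converges in
$\cC([0,S];L^2)$, and Fatou's lemma shows that $U$ satisfies \eqref{uniform}.
Consequently $\sumj\sup_{[0,S]}\nl{\nabla U_j}<\infty$, so that
$\nabla U\in\cC([0,S];\B)$. On $[0,S]\times\R^d$, we have $U^N\to U$ uniformly
and $\nabla U^N\to\nabla U$ weakly-$*$ in $L^\infty$. Thus $U$ solves
\eqref{sys}, and the equations show that $U$ is of class $C^1$. For small
$\delta_0$, the function $n$ stays in the region where $G$ and $\Gamma$ were
not modified. We have therefore obtained a classical solution of
\eqref{euler} in the required class.

Suppose that another solution in this class coincides with it on $[0,t_0]$,
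where $t_0\geq0$. By continuity, the second solution remains close to
equilibrium in $\B$ for a short time after $t_0$. There \eqref{stab}, started
at $t_0$, shows that the two solutions still coincide. Uniqueness follows.

\subsubsection*{Step 4: Return to the original unknowns}

We know that $\cX(S)\lesssim\cX_0$ for all $S$. Recall that
$\var(1+t)^\lambda=\mu\beta/c$ and $\var u=cv$. Since
$\rho-\bar\rho=\Gamma(n)$ and $\beta\nabla\rho=\Gamma'(n)\beta\nabla n$,
Lemma~\ref{lem:tools} bounds the first line of \eqref{mainest} by $C\cX_0$.

For the other terms, observe that $j\leq J_t$ if and only if
$\beta2^j\leq c2^{-k_0}$. Using
$\nabla\rho=\Gamma'(n)w-\beta^{-1}\Gamma'(n)v$, then \eqref{quad} and
$E\leq1$, we get
\begin{align*}
&\var(1+t)^\lambda\sum_{j\leq J_t}2^{j(\frac d2+2)}\nl{(\rho-\bar\rho)_j}
+\sum_{j>J_t}2^{j(\frac d2+1)}\nl{(\rho-\bar\rho)_j}\\
&\qquad\lesssim\sumj\min\{1,\beta2^j\}\nl{\dot\Delta_j\nabla\rho}\\
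&\qquad\lesssim\nb{\Gamma'(n)w}+\nb{\nabla(\Gamma'(n)v)}
\lesssim D+\nb v\nb{\nabla n}\lesssim D .
\end{align*}
Moreover, $W^\var=c^2\rho w$, so that
$\var\nb{\nabla u}+\nb{W^\var}\lesssim D$. We multiply these two bounds by
$\theta/\var$ and integrate in $t$. Since $dt=\var\,ds/c$, the last four terms
of \eqref{mainest} are at most $C\theta\int_0^\infty D\,ds\lesssim\cX_0$.
Theorem~\ref{thm:main} is proved.\qed

\section{Strong relaxation limit}\label{sec:relax}

We return to the time variable $t$. If $\partial_t\phi-c^2b\Delta\phi=F$, then
$\frac{d}{dt}\nl{\phi_j}+C^{-1}b\,2^{2j}\nl{\phi_j}\leq\nl{F_j}$. Hence, for
every $\sigma\in\R$ and every positive nonincreasing $C^1$ weight $\omega$
with $\omega(0)=1$,
\begin{equation}\label{heat}
\|\omega\phi\|_{\widetilde L^\infty_t(\Bes{\sigma})}
+\|\omega b\phi\|_{L^1_t(\Bes{\sigma+2})}
\lesssim\|\phi(0)\|_{\Bes{\sigma}}+\|\omega F\|_{L^1_t(\Bes{\sigma})}.
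\end{equation}
For small $r$, let $\Phi(r):=P(\bar\rho+r)-P(\bar\rho)-c^2r$. Then
$\Phi(0)=\Phi'(0)=0$, and
\begin{equation}\label{q}
\Phi(r_1)-\Phi(r_2)=q\,(r_1-r_2),\qquad
q:=\int_0^1\Phi'\big(r_2+\zeta(r_1-r_2)\big)\,d\zeta .
\end{equation}

\subsection{The limit system}

Let $Y$ be the Banach space of functions $r\in\cC(\R^+;\B)$ with
\[
\|r\|_Y:=\|r\|_{\widetilde L^\infty(\R^+;\B)}
+\int_0^\infty b\,\nb{\nabla^2r}\,dt<\infty .
\]
We combine Lemma~\ref{lem:tools} and the interpolation inequality
$\nb{\nabla r}^2\lesssim\nb r\nb{\nabla^2r}$ with the Leibniz and chain rules.
This shows that $Y$ is an algebra, and that
$\|\Psi(r)\|_Y\lesssim\|r\|_Y$ if $\Psi$ is smooth, $\Psi(0)=0$ and
$\|r\|_Y\leq1$. By \eqref{q}, for small $r_1,r_2\in Y$,
\[
\|b\Delta(\Phi(r_1)-\Phi(r_2))\|_{L^1(\R^+;\B)}
\lesssim\big(\|r_1\|_Y+\|r_2\|_Y\big)\|r_1-r_2\|_Y .
\]
The equation for $r=\rho^*-\bar\rho$ reads
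$\partial_tr-c^2b\Delta r=b\Delta\Phi(r)$. By \eqref{heat} with $\omega=1$ and
$\sigma=\frac d2$, its Duhamel map is a contraction of the ball of radius
$C\nb{\rho_0^*-\bar\rho}$ in $Y$, if $\delta_0^*$ is small. The same
inequality gives uniqueness among solutions that are small in $Y$. Finally,
$u^*=-b\nabla h(\rho^*)$ and $\|h(\rho^*)\|_Y\lesssim\|r\|_Y$. This proves
Theorem~\ref{thm:pm}.\qed

\subsection{Strong convergence to the limit system}\label{sec:error}

Let $\delta:=\delta_0+\delta_0^*$, $r_1:=\rho^\var-\bar\rho$ and
$r_2:=\rho^*-\bar\rho$. By \eqref{quad} and \eqref{uniform},
\[
\int_0^\infty b\,\nb{\nabla r_1}^2\,dt\lesssim\int_0^\infty ED\,ds
\lesssim\theta^{-1}\cX_0^2\leq\delta_0^2,
\]
and interpolation gives
$\int_0^\infty b\,\nb{\nabla r_2}^2\,dt\lesssim\|r_2\|_Y^2$. With $q$ as in
\eqref{q}, these bounds, \eqref{small} and \eqref{mainest} yield
\begin{equation}\label{qW}
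\sup_{t\geq0}\nb q+\Big(\int_0^\infty b\,\nb{\nabla q}^2\,dt\Big)^{\frac12}
\lesssim\delta,\qquad\qquad
\int_0^\infty\nb{W^\var}\,dt\lesssim\var .
\end{equation}
Since $\rho^\var u^\var=b(W^\var-\nabla P(\rho^\var))$, the difference
$\phi:=\rho^\var-\rho^*$ solves
\[
\partial_t\phi-c^2b\Delta\phi=b\dive\big(\nabla(q\phi)-W^\var\big).
\]
We may assume that $\|\phi(0)\|_{\Bes{d/2-1}}<\infty$. Let $Z$ be the
left-hand side of \eqref{heat} for $\sigma=\frac d2-1$ and the weight $\omega$
of Theorem~\ref{thm:relax}. As $\omega b\leq1/\mu$,
\[
Z\lesssim\|\phi(0)\|_{\Bes{\frac d2-1}}+\var
+\int_0^t\omega b\,\nb{\nabla(q\phi)}\,d\tau .
\]
The right-hand side is finite, because $q,\phi\in L^\infty_t(\B)$ and
$\nabla q,\nabla\phi\in L^2_t(\B)$. By \eqref{qW} and the inequality
$\nb\phi^2\leq\|\phi\|_{\Bes{d/2-1}}\|\phi\|_{\Bes{d/2+1}}$,
\begin{equation}\label{absorb}
\int_0^t\omega b\,\nb{\nabla(q\phi)}\,d\tau
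\lesssim\delta\int_0^t\omega b\,\nb{\nabla\phi}\,d\tau
+\delta\Big(\int_0^t\omega^2b\,\nb\phi^2\,d\tau\Big)^{\frac12}
\lesssim\delta Z .
\end{equation}
For small $\delta$, we conclude that
$Z\lesssim\|\phi(0)\|_{\Bes{d/2-1}}+\var$. For the velocity, we write
\[
u^\var-u^*=\frac{b\,W^\var}{\rho^\var}
-b\nabla\big(h(\rho^\var)-h(\rho^*)\big),\qquad
h(\rho^\var)-h(\rho^*)=\big(h'(\bar\rho)+\widetilde q\,\big)\phi,
\]
where $\widetilde q$ is defined as in \eqref{q}, with
$h'(\bar\rho+\cdot)-h'(\bar\rho)$ in place of $\Phi'$. It satisfies
\eqref{qW} and \eqref{absorb} as $q$ does. Hence
$\|\omega(u^\var-u^*)\|_{L^1_t(\B)}\lesssim\var+Z$, which proves
Theorem~\ref{thm:relax}.\qed

\section{Appendix}

We state the classical results used above. The first lemma is taken from
\cite[Chapter 2]{BCD}; see in particular Lemma 2.1, Corollary 2.54, Theorem
2.61, Section 2.6.3, and Lemma 2.100 with the remarks that follow it. Recall
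that $\B=\Bes{d/2}(\R^d)$.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[\rm(i)] Bernstein's inequality $\nl{\nabla\phi_j}\sim2^j\nl{\phi_j}$
holds. The space $\B$ is complete and embeds in the space of bounded
continuous functions, and $H^\sigma\hookrightarrow\B$ for $\sigma>\frac d2$.

\item[\rm(ii)] Let $\Psi\in C^\infty(\R)$. Then
\begin{equation}\label{product}
\nb{\phi\psi}\leq C\nb\phi\nb\psi,\qquad\text{and}\qquad
\nb{\Psi(\phi)-\Psi(0)}\leq C_\Psi\nb\phi\quad\text{if }\nb\phi\leq1 .
\end{equation}
Both inequalities also hold with $\widetilde L^\infty_t(\B)$ in place of $\B$,
with constants independent of $t$.

\item[\rm(iii)] If $\phi,\nabla\phi,\psi\in\B$, then for $1\leq i\leq d$,
\begin{equation}\label{commutator}
\sumj\nl{[\phi,\dot\Delta_j]\partial_i\psi}\leq C\nb{\nabla\phi}\nb\psi .
\end{equation}
\end{enumerate}
\end{lemma}

For $\phi$ and $\widetilde\phi$ in the unit ball of $\B$, it follows at once
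from \eqref{product} that
\[
\nb{\Psi(\phi)\psi}\leq C_\Psi\nb\psi,\qquad
\nb{\nabla(\Psi(\phi))}\leq C_\Psi\nb{\nabla\phi},\qquad
\nb{\Psi(\phi)-\Psi(\widetilde\phi)}\leq C_\Psi\nb{\phi-\widetilde\phi}.
\]
Functions $\Psi$ that are defined only near $0$ are applied only to small
arguments, and are first extended smoothly to $\R$.

The second lemma is the local existence theorem and continuation principle for
quasilinear symmetric hyperbolic systems; see Kato \cite{K} and Majda
\cite[Chapter 2]{M}. It applies to \eqref{sys} because the matrix
$\operatorname{diag}((1+G(n))^{-1},{\rm I}_d)$ is a uniformly positive
symmetrizer, and the zero-order term is linear with a coefficient that is
smooth on $[0,\infty)$.

\begin{lemma}\label{lem:local}
Let $k>\frac d2+1$ be an integer and let $U_0\in H^k(\R^d)$. Then \eqref{sys}
has a unique maximal solution
$U\in\cC([0,S^*);H^k)\cap\cC^1([0,S^*);H^{k-1})$ with $U(0)=U_0$. If
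$S^*<\infty$, then $\|U(s)\|_{W^{1,\infty}}$ is unbounded on $[0,S^*)$.
\end{lemma}

\end{document}
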